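\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\hor}{hor}
\DeclareMathOperator{\supp}{supp}
\newcommand{\U}{\mathcal{U}}
\numberwithin{equation}{section}

\title{Coarse amenability beyond bounded geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{coarse amenability, exactness, Higson--Roe condition, large scale paracompactness, Property A}
\subjclass[2020]{Primary 51F30; Secondary 54F45}

\begin{document}

\begin{abstract}
Cencelj, Dydak, and Vavpeti\v c proved that coarse amenability, Yu's Property A, and large scale paracompactness coincide for coarsely doubling spaces. We determine how they are related for all metric spaces. Property A, in its original form with finite sets, is always equivalent to coarse amenability. Large scale paracompactness is always equivalent to exactness (the Higson--Roe condition). The two classes differ, already among locally finite graphs, and we characterize the exact spaces that have Property A. For graphs the threshold is doubly exponential: a non-decreasing bound $\psi(t)$ on the degrees at distance $t$ from a root makes exactness imply Property A if and only if $\log\log\psi(t)=o(t)$.
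\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the difference between counting and weighing in large scale geometry. Some coarse analogs of amenability ask for finite sets, others for probability measures, and in spaces of bounded geometry one passes freely between the two. Our aim is to find out how much of this survives in an arbitrary metric space.

Finite sets came first, in Property A of Yu \cite{Yu}. Higson and Roe \cite{HR} replaced them by probability measures, and Dadarlat and Guentner \cite{DG} by partitions of unity. These two conditions are equivalent and define the class of exact spaces. Property A implies exactness, and the converse holds under bounded geometry (see \cite[Proposition 2.10]{DG} or \cite[Theorem 1.2.4]{Wil}). For that reason exactness is often called Property A as well. \emph{Here Property A always means Yu's condition on finite sets.}

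Cencelj, Dydak, and Vavpeti\v c \cite{CDV0,CDV} added three notions: large scale paracompactness, strong Property A, and coarse amenability, which implies all the others. They proved that coarse amenability, Property A, and large scale paracompactness agree for coarsely doubling spaces \cite[Theorem 6.4]{CDV}, that is, for spaces coarsely equivalent to ones of bounded geometry. They left open whether any two of the five notions differ in general. The characterizations of Property A in \cite{BNSWW,Sako,Elek,NWZ,ZZ} also assume bounded geometry, and its equivalence with exactness is still quoted under that assumption \cite{Man}. We know of no earlier example separating the two.

We prove that the complete diagram of implications, for all metric spaces, is
$$
\begin{array}{c}
\mbox{coarse amenability}\iff\mbox{strong Property A}\iff\mbox{Property A}\\[3pt]
\Downarrow\\[3pt]
\mbox{large scale paracompactness}\iff\mbox{exactness}.
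\end{array}
$$
The vertical arrow cannot be reversed, even for locally finite graphs. So the doubling hypothesis can be deleted from one equivalence in \cite[Theorem 6.4]{CDV} but not from the other. For the latter we find a necessary and sufficient hypothesis, and the optimal growth condition.

\subsection{Organization of the paper}
Section \ref{Basic} fixes the definitions.

Section \ref{Medians} proves the horizontal equivalences. Its main result is Theorem \ref{AisCA}: every metric space with Property A is coarsely amenable.

Section \ref{Finitistic} introduces subexponentially finitistic spaces. By Theorem \ref{Characterization}, an exact space has Property A if and only if it belongs to that class.

Section \ref{Growth} is quantitative. Theorem \ref{GraphTheorem} computes the exponential rate of the best constant in Yu's condition for every exact connected graph. It also shows that if the $t$-ball about the root has at most $\exp(e^{ct+o(t)})$ vertices, then Yu's condition at distance $R$ holds with every $\epsilon>e^{cR}-1$.

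Section \ref{Examples} contains the counterexamples. Theorem \ref{Sharp} shows that $e^{cR}-1$ is optimal for every $c$, for all integers $R\ge1$ at once, and Theorem \ref{Threshold} gives the threshold for degrees. We also find an exact Cayley graph without Property A, and we show that Property A is not preserved by finite unions.

\section{Basic concepts}\label{Basic}

Throughout, $X$ is a non-empty metric space, $B(x,r)$ is a closed ball, and $\|\cdot\|$ is the $l_1$-norm. A connected graph is identified with its vertex set, equipped with the path metric. It has a root $o$, and we write $|x|=d(o,x)$.

\subsection{Covers and set systems}
A cover is an indexed family $\U=\{U_v\}_{v\in V}$, so its members may repeat. The \textbf{horizon} of $E\subset X$ is
$$\hor(E,\U)=\{v\in V\mid U_v\cap E\ne\emptyset\}.$$
This is how horizons are counted in \cite{CDV} (see the proof of Proposition 6.2 there, and Remark \ref{Repetitions} below). That proposition gives the following form of the definition.

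\begin{Definition}
$X$ is \textbf{coarsely amenable} if for all $r,\epsilon>0$ there is a uniformly bounded cover $\U$ such that every $\hor(B(x,r),\U)$ is finite and
$$|\hor(x,\U)|\ge(1-\epsilon)\,|\hor(B(x,r),\U)|.$$
\end{Definition}

\begin{Definition}
Let $A$ assign to each $x\in X$ a finite non-empty subset $A(x)$ of a set $V$. We call $A$ \textbf{$S$-cobounded} if $A(x)\cap A(y)\neq\emptyset$ implies $d(x,y)\le S$. We call it an \textbf{$(R,\theta)$-system} if it is $S$-cobounded for some $S$ and
$$|A(x)\cup A(y)|\le\theta\,|A(x)\cap A(y)|\quad\mbox{whenever }d(x,y)\le R.$$
Let $\theta_R(X)\in[1,\infty]$ be the infimum of those $\theta$ for which an $(R,\theta)$-system exists. $X$ has \textbf{Property A} if $\theta_R(X)=1$ for all $R>0$.
\end{Definition}

The inequality is Yu's, with $\epsilon=\theta-1$. Yu asks for $A(x)\subset B(x,S)\times\mathbb N$, which is a matter of labels. Indeed, for each $v$ that occurs choose $x_v$ with $v\in A(x_v)$, and rename $v$ as $(x_v,k)$, where $k$ is its position in a fixed enumeration of $A(x_v)$.

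If $A$ is an $(R,\theta)$-system and $d(x,y)\le R$, then
\begin{equation}\label{System}
\begin{gathered}
|A(y)|\le\theta|A(x)|,\qquad |A(x)\cap A(y)|\ge|A(x)|/\theta,\\
|A(x)\triangle A(y)|\le(\theta-1)|A(x)|.
\end{gathered}
\end{equation}
If $X$ is a connected graph and $R\ge1$ is an integer, it follows that
\begin{equation}\label{Chain}
|A(y)|\le\theta^{\lceil d(x,y)/R\rceil}|A(x)|\quad\mbox{for all }x,y\in X.
\end{equation}

\subsection{Partitions of unity}
A \textbf{partition of unity} is a map $f:X\to l_1(V)$ whose values are probability measures. It is \textbf{simplicial} if they have finite supports, and \textbf{barycentric} if they are uniform measures on finite sets. It has \textbf{$(R,\epsilon)$-variation} if $\|f(x)-f(y)\|\le\epsilon$ whenever $d(x,y)\le R$. It has \textbf{Lebesgue number at least $R$} if for every $x$ there is $v$ such that $f(y)(v)>0$ for all $y\in B(x,R)$. A map $X\to l_1(V)$ is \textbf{$S$-cobounded} if its values at points more than $S$ apart have disjoint supports, and \textbf{cobounded} if this holds for some $S$.

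\begin{Definition}
$X$ is \textbf{exact} if for all $R,\epsilon>0$ it has a cobounded partition of unity $f$ with $(R,\epsilon)$-variation. It is \textbf{large scale paracompact} if $f$ can be chosen simplicial and of Lebesgue number at least $R$. It has \textbf{strong Property A} if $f$ can be chosen barycentric and of Lebesgue number at least $R$.
\end{Definition}

In \cite{CDV} the last two notions are phrased with $(\epsilon,\epsilon)$-Lipschitz maps. As noted there, this makes no difference because $\|f(x)-f(y)\|\le2$. Exactness passes to subspaces by restriction, and large scale paracompact spaces are exact. By \cite[Propositions 3.6 and 6.3]{CDV}, in every metric space
\begin{equation}\label{Known}
\mbox{coarse amenability}\Rightarrow\mbox{strong Property A}\Rightarrow\mbox{Property A}\Rightarrow\mbox{exactness}.
\end{equation}

By a \textbf{kernel of radius $S$} we mean a simplicial partition of unity $p:X\to l_1(X)$ with $\supp p(x)\subset B(x,S)$ for all $x$. The next lemma is standard.

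\begin{Lemma}\label{Kernel}
If $X$ is exact and $R,\epsilon>0$, then $X$ has a kernel, of some finite radius, with $(R,\epsilon)$-variation.
\end{Lemma}

\begin{proof}
Take an $S$-cobounded partition of unity $f$ with $(R,\epsilon/3)$-variation. Replace each $f(x)$ by a probability measure on a finite subset of its support, at distance at most $\epsilon/3$ from it. Push these measures forward along a map $v\mapsto x_v$ with $f(x_v)(v)>0$. Pushing forward does not increase $l_1$-distances, and the result has radius $S$.
\end{proof}

\section{Medians and coarse amenability}\label{Medians}

Property A compares a point with one neighbor at a time, while coarse amenability compares it with a whole ball. In \cite{CDV} the errors are summed over the ball, which requires a bound on its size. In this section we avoid the sum by taking coordinatewise medians, in the spirit of the median trick for randomized algorithms \cite{JVV}.

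\begin{Lemma}\label{Median}
Let $p$ be a kernel with $(r,\frac12)$-variation. Let $F:X\to l_1(V)$ have non-negative, finitely supported values. There is $G:X\to l_1(V)$ such that for every $x\in X$:\\
a. each $G(x)(v)$ equals $F(z)(v)$ for some $z\in\supp p(x)$,\\
b. the set $\bigcup_{y\in B(x,r)}\supp G(y)$ is finite,\\
c. $\displaystyle\sum_{v\in V}\ \sup_{y\in B(x,r)}|G(y)(v)-F(x)(v)|\le4\sum_{z\in X}p(x)(z)\,\|F(z)-F(x)\|$.
\end{Lemma}

\begin{proof}
Let $G(y)(v)$ be the smallest median of the function $z\mapsto F(z)(v)$ with respect to $p(y)$. This value is attained on $\supp p(y)$, which gives a). Both sets
$$E^+=\{z\mid F(z)(v)\ge G(y)(v)\},\qquad E^-=\{z\mid F(z)(v)\le G(y)(v)\}$$
have $p(y)$-measure at least $\frac12$.

Let $y\in B(x,r)$. The probability measures $p(x)$ and $p(y)$ differ by at most $\frac12\|p(x)-p(y)\|\le\frac14$ on any set. So $E^+$ and $E^-$ have $p(x)$-measure at least $\frac14$. In particular, if $G(y)(v)>0$, then $v\in\supp F(z)$ for some $z\in\supp p(x)$. That proves b).

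On one of the sets $E^\pm$ we have $|F(z)(v)-F(x)(v)|\ge|G(y)(v)-F(x)(v)|$. Hence
$$|G(y)(v)-F(x)(v)|\le4\sum_zp(x)(z)\,|F(z)(v)-F(x)(v)|.$$
The right side does not depend on $y$. Take the supremum over $y$ and sum over $v$ to get c).
\end{proof}

\begin{Theorem}\label{AisCA}
For every metric space $X$ the following are equivalent:\\
a. $X$ is coarsely amenable,\\
b. $X$ has strong Property A,\\
c. $X$ has Property A.
\end{Theorem}

\begin{proof}
By \eqref{Known} we need only c)$\implies$a), and we know that $X$ is exact. Let $r>0$ and $0<\epsilon<1$. First choose a kernel $p$ with $(r,\frac12)$-variation, of radius $S$. Then choose an $(S,1+\epsilon/4)$-system $A$. Apply Lemma \ref{Median} to the indicator functions $F(x)=\chi_{A(x)}$.

By part a) of the lemma, $G(y)(v)$ is always $0$ or $1$, and $U_v=\{y\mid G(y)(v)=1\}$ lies in the $S$-neighborhood of $\{z\mid v\in A(z)\}$. Thus $\U=\{U_v\}_{v\in V}$ is uniformly bounded.

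Let $E(x)$ be the set of those $v$ for which $G(y)(v)\ne F(x)(v)$ for some $y\in B(x,r)$. Part c) and \eqref{System} give $|E(x)|\le\epsilon|A(x)|$. Also,
$$A(x)\setminus E(x)\subset\hor(x,\U)\subset\hor(B(x,r),\U)\subset A(x)\cup E(x).$$
The first set is non-empty, so $\U$ is a cover. The horizons are finite, and the ratio of their sizes is at least $(1-\epsilon)/(1+\epsilon)$, which tends to $1$ as $\epsilon\to0$.
\end{proof}

For exact spaces the lemma has the following consequence, which we will use several times.

\begin{Proposition}\label{Envelope}
Suppose $X$ is exact and $r>0$. There are $S>0$ and non-negative functions $G(x)\in l_1(X)$, supported in $B(x,S)$, whose pointwise envelopes
$$G^-(x)=\inf_{y\in B(x,r)}G(y),\qquad G^+(x)=\sup_{y\in B(x,r)}G(y)$$
have finite supports and satisfy $1\le\|G^-(x)\|\le\|G^+(x)\|\le2$ for all $x$.
\end{Proposition}

\begin{proof}
Choose a kernel $p$ with $(r,\frac12)$-variation, of radius $S_1$, and then a kernel $F$ with $(S_1,\frac1{12})$-variation, of radius $S_2$. Lemma \ref{Median} gives non-negative functions $G(x)$ supported in $B(x,S_1+S_2)$. Their envelopes have finite supports and satisfy $\|G^\pm(x)-F(x)\|\le\frac13$. Multiply $G$ by $\frac32$.
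\end{proof}

\begin{Theorem}\label{ExactIsLSP}
A metric space is large scale paracompact if and only if it is exact.
\end{Theorem}

\begin{proof}
Suppose $X$ is exact, $R>0$, and $0<\epsilon<1$. Take $G$ from Proposition \ref{Envelope} with $r=R$, and put $g(x)=G(x)/\|G(x)\|$. This kernel has Lebesgue number at least $R$, since $G^-(x)\ne0$. If $p$ is a kernel with $(R,\epsilon/2)$-variation, then $(1-\frac\epsilon4)p+\frac\epsilon4g$ is a kernel with $(R,\epsilon)$-variation and Lebesgue number at least $R$.
\end{proof}

\begin{Remark}
Theorem \ref{ExactIsLSP} answers Problems 4.7 and 5.1 of \cite{CDV} positively. We claim little novelty for it. By \cite[Theorem 4.9]{CDV}, all one needs is a point-finite uniformly bounded cover with large Lebesgue number, and such covers are well studied under the name of the Stone property \cite{Swift,HJS}. They do not supply the control of cardinalities needed in Theorem \ref{AisCA}.
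\end{Remark}

\section{Subexponentially finitistic spaces}\label{Finitistic}

In this section we identify what has to be added to exactness to obtain Property A.

\begin{Definition}\label{SubexpDef}
$X$ is \textbf{subexponentially finitistic} if for all $r,\epsilon>0$ there are a uniformly bounded cover $\U$ and a function $m:X\to[1,\infty)$ such that:\\
a. $|\hor(B(x,r),\U)|\le m(x)$ for all $x$,\\
b. $m(y)\le(1+\epsilon)m(x)$ whenever $d(x,y)\le r$.
\end{Definition}

In \cite{CDV} a space is called large scale finitistic if it has uniformly bounded covers with arbitrarily large Lebesgue number, each of bounded multiplicity. Such a space satisfies Definition \ref{SubexpDef} with a constant $m$: replace each member $U$ by $\{y\mid B(y,r)\subset U\}$. Coarsely doubling spaces are large scale finitistic \cite[Proposition 5.8]{CDV}. In particular, the definition holds for expanders, so by itself it does not imply exactness.

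The next lemma is the rounding argument of Higson and Roe \cite{HR}, with a denominator that varies from point to point.

\begin{Lemma}\label{Rounding}
Suppose $X$ is exact and $R,\eta>0$. There are $r\ge R$ and $C>0$ with the following property. Let $\U$ be a uniformly bounded cover and let $m:X\to[1,\infty)$. Assume that $|\hor(B(x,r),\U)|\le m(x)$ for all $x$, and that $m(y)\le\theta m(x)$ whenever $d(x,y)\le R$. Then there is an $(R,(1+\eta)\theta)$-system $A$ with $|A(x)|\le Cm(x)$ for all $x$.
\end{Lemma}

\begin{proof}
Fix $0<\delta<\frac12$ with $\frac{1+\delta}{1-2\delta}\le1+\eta$, and put $C=1/\delta$. Choose a kernel $p$ with $(R,\delta)$-variation, of radius $r\ge R$.

Given $\U=\{U_v\}_{v\in V}$, choose $\alpha:X\to V$ with $z\in U_{\alpha(z)}$. Let $g(x)$ be the push-forward of $p(x)$ along $\alpha$. Then $g$ has $(R,\delta)$-variation and $\supp g(x)\subset\hor(B(x,r),\U)$. So $g$ is cobounded and $|\supp g(x)|\le m(x)$. Put $N(x)=m(x)/\delta$ and
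$$A(x)=\{(v,k)\in V\times\mathbb Z\mid 1\le k\le N(x)\,g(x)(v)\}.$$
Then $A$ is cobounded and $|A(x)|\le N(x)$.

Suppose $d(x,y)\le R$ and, by symmetry, $N(x)\le N(y)$. Rounding down loses at most $1$ for each $v\in\supp g(x)$. Therefore
\begin{align*}
|A(x)\cap A(y)|&\ge N(x)\,\|\min(g(x),g(y))\|-m(x)\ge(1-2\delta)N(x),\\
|A(x)\cup A(y)|&\le N(y)\,\|\max(g(x),g(y))\|\le(1+\delta)\theta N(x).
\end{align*}
Thus the sets are non-empty and satisfy the required inequality.
\end{proof}

\begin{Theorem}\label{Characterization}
For every metric space $X$ the following are equivalent:\\
a. $X$ has Property A (equivalently, it is coarsely amenable),\\
b. $X$ is exact (equivalently, large scale paracompact) and subexponentially finitistic.
\end{Theorem}

\begin{proof}
a)$\implies$b). $X$ is exact by \eqref{Known}. Given $r,\epsilon>0$, Theorem \ref{AisCA} provides a uniformly bounded cover with $|\hor(B(x,2r),\U)|\le(1+\epsilon)|\hor(x,\U)|<\infty$ for all $x$. Put $m(x)=|\hor(B(x,r),\U)|$. If $d(x,y)\le r$, then
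$$m(y)\le|\hor(B(x,2r),\U)|\le(1+\epsilon)m(x).$$

b)$\implies$a). Given $R,\eta>0$, take $r$ from Lemma \ref{Rounding} and apply Definition \ref{SubexpDef} to $r$ and $\eta$. The lemma gives $\theta_R(X)\le(1+\eta)^2$.
\end{proof}

\section{Growth and Property A}\label{Growth}

In this section we measure how far an exact graph is from having Property A. We deduce that all five properties agree below doubly exponential growth.

\begin{Definition}
Let $X$ be a connected graph. Its \textbf{doubly exponential growth rate} is
$$\gamma(X)=\limsup_{t\to\infty}\frac{\log\log(|B(o,t)|+2)}{t},$$
with $\gamma(X)=\infty$ if some ball is infinite. Its \textbf{multiplicity rate} $\kappa(X)$ is the infimum of all $c>0$ with the following property: for every $r>0$ there are a uniformly bounded cover $\U$ and a constant $C\ge1$ such that
$$|\hor(B(x,r),\U)|\le Ce^{c|x|}\quad\mbox{for all }x.$$
\end{Definition}

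Both numbers lie in $[0,\infty]$ and do not depend on the root. We first show that exactness produces covers of logarithmic multiplicity. The proof uses correlated sampling, as in the rounding scheme of Kleinberg and Tardos \cite{KT}.

\begin{Lemma}\label{Logarithmic}
Suppose $X$ is exact and $r>0$. There is $D>0$ such that every finite or countable subset $Z=\{z_1,z_2,\ldots\}$ of $X$ has a partition into sets of diameter at most $D$, of which each $B(z_i,r)$ meets at most $2\log_2(i+1)+1$.
\end{Lemma}

\begin{proof}
Take $G$ and $S$ from Proposition \ref{Envelope}, and put $D=2S$. The set $W=\bigcup_{z\in Z}\supp G^+(z)$ is countable. Consider a Poisson point process on $W\times(0,2]\times(0,\infty)$ whose intensity is the product of the counting measure and the two Lebesgue measures. We regard the last coordinate as time, and we say that $(w,s,t)$ lies under a function $g$ if $s\le g(w)$.

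If $g$ is one of the countably many functions $G(z)$, $G^\pm(z)$ with $z\in Z$, then the points under $g$ arrive at rate $\|g\|\in[1,2]$, almost surely at distinct times. For $y\in Z$ let $\phi(y)\in W$ be the first coordinate of the earliest point under $G(y)$. Since $d(y,\phi(y))\le S$, the fibers of $\phi$ have diameter at most $D$.

Fix $x\in Z$ and list the points under $G^+(x)$ in order of time. Each lies under $G^-(x)$ with probability $\|G^-(x)\|/\|G^+(x)\|\ge\frac12$, independently of the others. For $y\in B(x,r)\cap Z$ we have $G^-(x)\le G(y)\le G^+(x)$. So if one of the first $k$ points lies under $G^-(x)$, then every such $y$ selects one of those $k$ points. Hence $B(x,r)$ meets more than $k$ fibers with probability at most $2^{-k}$.

Use $k=\lceil2\log_2(i+1)\rceil$ for $x=z_i$. The probabilities of failure add up to at most $\sum_{i\ge1}(i+1)^{-2}<1$, so some outcome works for all $i$.
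\end{proof}

Next we prove a converse to Lemma \ref{Rounding}. It is important that $R_0$ does not depend on $\theta$.

\begin{Lemma}\label{Converse}
Suppose $X$ is exact and $r>0$. There is $R_0$ such that, for every $\theta$ and every $(R_0,\theta)$-system $A$, some uniformly bounded cover $\U$ satisfies
$$|\hor(B(x,r),\U)|\le2\theta^2|A(x)|\quad\mbox{for all }x.$$
\end{Lemma}

\begin{proof}
Take $G$ and $S$ from Proposition \ref{Envelope}, and let $R_0=S+r$. Put
$$a_v(y)=\sum_{z:\,v\in A(z)}G(y)(z),\qquad U_v=\{y\mid a_v(y)\ge1/\theta\}.$$
The set $U_v$ lies in the $S$-neighborhood of $\{z\mid v\in A(z)\}$, so $\U=\{U_v\}$ is uniformly bounded. It is a cover because, by \eqref{System},
$$\sum_{v\in A(y)}a_v(y)=\sum_zG(y)(z)\,|A(z)\cap A(y)|\ge|A(y)|/\theta.$$
If $U_v$ meets $B(x,r)$, then $\sum_{z:\,v\in A(z)}G^+(x)(z)\ge1/\theta$. Sum over these $v$ and use $\supp G^+(x)\subset B(x,R_0)$ to get
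\[
\frac1\theta\,|\hor(B(x,r),\U)|\le\sum_zG^+(x)(z)\,|A(z)|\le2\theta|A(x)|.\qedhere
\]
\end{proof}

\begin{Theorem}\label{GraphTheorem}
Let $X$ be an exact connected graph, and let $R$ range over the positive integers. Then $\theta_R(X)\le e^{\kappa(X)R}$ for all $R$, and
$$\lim_{R\to\infty}\frac{\log\theta_R(X)}{R}=\kappa(X)\le\gamma(X).$$
In particular, $X$ has Property A if and only if $\kappa(X)=0$.
\end{Theorem}

\begin{proof}
Let $c>\kappa(X)$ and $\eta>0$. Lemma \ref{Rounding}, with $m(x)$ a constant multiple of $e^{c|x|}$, gives $\theta_R(X)\le(1+\eta)e^{cR}$. Hence $\theta_R(X)\le e^{\kappa(X)R}$.

Now let $c>\liminf_R\frac1R\log\theta_R(X)$ and $r>0$. Take $R_0$ from Lemma \ref{Converse}. There is an $(R,e^{cR})$-system $A$ for some $R\ge R_0$. By \eqref{Chain}, $|A(x)|\le e^{cR}|A(o)|\,e^{c|x|}$. The lemma yields a uniformly bounded cover with
$$|\hor(B(x,r),\U)|\le2e^{3cR}|A(o)|\,e^{c|x|}.$$
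Thus $\kappa(X)\le c$. So the limit exists and equals $\kappa(X)$.

Finally, let $c>\gamma(X)$. Enumerate $X$ in order of distance from $o$, so that the index of $x$ is at most $|B(o,|x|)|$. For each $r$, Lemma \ref{Logarithmic} gives a uniformly bounded cover with
$$|\hor(B(x,r),\U)|\le2\log_2(|B(o,|x|)|+1)+1\le Ce^{c|x|}$$
for some $C$. Thus $\kappa(X)\le c$.
\end{proof}

The case $\gamma=0$ extends to all metric spaces. For a metric space $Y$, let $Y_r$ be the graph on $Y$ that joins distinct points at distance at most $r$.

\begin{Corollary}\label{Moderate}
Suppose $X$ has a coarsely dense subset $Y$ such that $\gamma(\Gamma)=0$ for every component $\Gamma$ of every graph $Y_r$. If $X$ is exact, then it is coarsely amenable.
\end{Corollary}

\begin{proof}
The subspace $Y$ is exact. Fix $r,\epsilon>0$. Enumerate each component $\Gamma$ of $Y_r$ in order of its own graph distance $|y|_\Gamma$ from a root, and partition it by Lemma \ref{Logarithmic}. The bound $D$ is the same for all components, so we get a uniformly bounded cover of $Y$.

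The $r$-ball in $Y$ about $y\in\Gamma$ stays in $\Gamma$. As $\gamma(\Gamma)=0$, it meets at most $m(y)=C_\Gamma(1+\epsilon)^{|y|_\Gamma}$ parts, for a suitable constant $C_\Gamma\geq1$. So $Y$ is subexponentially finitistic, and it has Property A by Theorem \ref{Characterization}. Composing its systems with a map $X\to Y$ of bounded displacement shows that $X$ has Property A. Apply Theorem \ref{AisCA}.
\end{proof}

The hypothesis holds if $Y$ has bounded geometry, which is the case treated in \cite{CDV}. It also holds if $\log\log(|B(o,t)\cap Y|+2)=o(t)$ for some point $o$, or if all components of all $Y_r$ are finite.

\section{Exact graphs without Property A}\label{Examples}

In this section we show that the results of Section \ref{Growth} are optimal. By \eqref{Chain}, Yu's sets can grow at most exponentially along a graph. We construct finite graphs that are uniformly exact but force those sets to be large, and then we glue them together.

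\subsection{Horoballs over cubes}
The following graphs are variants of the combinatorial horoballs of Groves and Manning \cite{GM}. Here the scaling factor between consecutive levels grows with the dimension.

\begin{Definition}
For integers $n,h\ge1$ put $\lambda=n+1$. The graph $H(n,h)$ has vertex set $\{0,\ldots,\lambda^h\}^n\times\{0,\ldots,h\}$. \textbf{Vertical} edges join $(p,k)$ to $(p,k+1)$. \textbf{Horizontal} edges join $(p,k)$ to $(q,k)$ when $0<\|p-q\|_\infty\le\lambda^k$. The \textbf{base vertex} is $b=(0,0)$.
\end{Definition}

Since $h+1\le\lambda^{hn}$ and $\lambda^h+1\le\lambda^{2h}$, the number of vertices satisfies
\begin{equation}\label{Size}
\log|H(n,h)|\le3hn\log(n+1).
\end{equation}
Going up to level $\min(j,h)$, across, and down shows that
\begin{equation}\label{Near}
j\ge k,l\mbox{ and }\|p-q\|_\infty\le\lambda^j\implies d((p,k),(q,l))\le2j-k-l+1.
\end{equation}
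The $i$th edge of a path starting at level $0$ moves the first coordinate by at most $\lambda^{i-1}$. So, for integers $S\ge1$,
\begin{equation}\label{Far}
d((p,0),(q,0))\le S\implies\|p-q\|_\infty<\lambda^S.
\end{equation}

\begin{Lemma}\label{Uniform}
For all integers $n,h,M\ge1$, the graph $H(n,h)$ has a $(2M+1)$-cobounded partition of unity with $(1,2/M)$-variation.
\end{Lemma}

\begin{proof}
Let $\mu_j(p)$ be the uniform probability measure on the subset $\{j\}\times(p+\{1,\ldots,\lambda^j\}^n)$ of $\mathbb N\times\mathbb Z^n$. Changing one coordinate of $p$ by $1$ moves it by $2\lambda^{-j}$. Hence $\|\mu_j(p)-\mu_j(q)\|\le2n\lambda^{-j}\|p-q\|_\infty$. Put
$$f(p,k)=\frac1M\sum_{j=k+1}^{k+M}\mu_j(p).$$
Along a vertical edge $f$ changes by $2/M$. Along a horizontal edge it changes by at most $\frac{2n}M\sum_{i\ge1}\lambda^{-i}=2/M$.

If the supports of $f(p,k)$ and $f(q,l)$ meet, then $\|p-q\|_\infty<\lambda^j$ for some $j$ with $1\le j-k\le M$ and $1\le j-l\le M$. By \eqref{Near} the two vertices are at distance at most $2M+1$.
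\end{proof}

For the lower bound we use Lebesgue's covering theorem \cite[Chapter IV]{HW}: if finitely many closed sets cover an $n$-dimensional cube and none of them meets two opposite facets, then some point belongs to at least $n+1$ of them.

\begin{Lemma}\label{Large}
If $A$ is an $S$-cobounded $(1,\theta)$-system on $H(n,h)$, where $S$ is an integer and $1\le S\le h$, then $|A(b)|\ge(n+1)\,\theta^{-2S-2}$.
\end{Lemma}

\begin{proof}
Let $K=[0,\lambda^S]^n$. For an integer point $p\in K$ and $z\in K$ put
$$w_p(z)=\prod_{i=1}^n\max(0,1-|z_i-p_i|).$$
These continuous functions add up to $1$. The points $p$ with $w_p(z)>0$ are pairwise at $l_\infty$-distance at most $1$, so they are pairwise adjacent at level $0$. They also lie in every facet of $K$ that contains $z$. Consider the closed sets
$$K_v=\Big\{z\in K\ \Big|\ \sum_{p:\,v\in A(p,0)}w_p(z)\ge1/\theta\Big\}.$$
Only finitely many of them are non-empty.

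Given $z\in K$, choose $q$ with $w_q(z)>0$. By \eqref{System},
$$\sum_{v\in A(q,0)}\ \sum_{p:\,v\in A(p,0)}w_p(z)=\sum_pw_p(z)\,|A(p,0)\cap A(q,0)|\ge|A(q,0)|/\theta.$$
So $z\in K_v$ for some $v\in A(q,0)$, and the sets $K_v$ cover $K$.

If $K_v$ met two opposite facets, we would have $v\in A(p,0)\cap A(q,0)$ with $\|p-q\|_\infty=\lambda^S$. By \eqref{Far} this contradicts $S$-coboundedness.

Hence some $z$ belongs to $K_v$ for at least $n+1$ indices $v$. Every $(p,0)$ with $p\in K$ is within distance $2S+1$ of $b$ by \eqref{Near}. Using \eqref{Chain} we get
\[
(n+1)/\theta\le\sum_pw_p(z)\,|A(p,0)|\le\theta^{2S+1}|A(b)|.\qedhere
\]
\end{proof}

\subsection{Trees of horoballs}

\begin{Definition}
A graph $X$ is a \textbf{tree of horoballs} if it is a union of subgraphs, called \textbf{pieces}, such that:\\
a. each piece is a single edge or a copy of some $H(n,h)$,\\
b. the bipartite graph $T$ that joins each vertex of $X$ to the pieces containing it is a tree.
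\end{Definition}

A path that leaves a piece at a vertex can return to that piece only through the same vertex. So pieces are isometrically embedded. The next lemma is an instance of the gluing principle of \cite{DG}, and we prove it directly.

\begin{Lemma}\label{Gluing}
Every tree of horoballs is exact.
\end{Lemma}

\begin{proof}
Fix $M\ge1$. Each piece $P$ has a $(2M+1)$-cobounded partition of unity $f_P:P\to l_1(V_P)$ with $(1,2/M)$-variation: use Lemma \ref{Uniform}, or a constant map if $P$ is an edge. Let $V$ be the disjoint union of a point $*$ and the sets $V_P$.

For $x\in X$ let $o=c_0,P_1,c_1,\ldots,P_k,c_k=x$ be the path from $o$ to $x$ in $T$. Every path from $o$ to $x$ in $X$ passes through all $c_i$, so $d(c_i,x)=|x|-|c_i|$. For an integer $a\le|x|$ define $g_a(x)\in l_1(V)$ as follows. If $a\le0$, let $g_a(x)=\delta_*$. Otherwise let $g_a(x)=f_{P_i}(c_i)$, where $i$ is the least index with $|c_i|\ge a$. Put
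$$f(x)=\frac1M\sum_{a=|x|-M+1}^{|x|}g_a(x).$$
If $*\in\supp f(x)$, then $|x|<M$. Any other element of $\supp f(x)$ lies in $\supp f_P(c)$ for some piece $P$ and some $c\in P$ with $d(c,x)<M$. So $f$ is $(4M+1)$-cobounded.

Let $x,y$ be adjacent, let $P$ be the piece containing their edge, and let $a\le\min(|x|,|y|)$. Root $T$ at $o$. If one of $x,y$ is the parent of $P$, then its path is an initial segment of the path of the other, and $g_a(x)=g_a(y)$. If both are children of $P$, then their paths differ only in the last term. In that case either $g_a(x)=g_a(y)$, or $g_a(x)=f_P(x)$ and $g_a(y)=f_P(y)$. In all cases $\|g_a(x)-g_a(y)\|\le2/M$.

The ranges of summation for $x$ and $y$ differ by a shift of at most $1$, so $\|f(x)-f(y)\|\le4/M$. Thus $f$ has $(R,4R/M)$-variation for all $R$, and $M$ was arbitrary.
\end{proof}

Given positive integers $t_1<t_2<\ldots$ and $n_1,n_2,\ldots$, let $X(\mathbf t,\mathbf n)$ be obtained from the ray $0,1,2,\ldots$ by attaching, for each $j$, a copy of $H(n_j,j)$ with its base vertex at $t_j$. We root it at $0$. It is a locally finite tree of horoballs, hence exact.

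Let $A$ be an $S$-cobounded $(R,\theta)$-system on this graph, where $R,S\ge1$ are integers. Lemma \ref{Large} and \eqref{Chain} give
\begin{equation}\label{Squeeze}
(n_j+1)\,\theta^{-2S-2}\le|A(t_j)|\le\theta^{1+t_j/R}|A(0)|\quad\mbox{for all }j\ge S.
\end{equation}
Taking logarithms and dividing by $t_j$, we obtain
\begin{equation}\label{Lower}
\log\theta_R(X(\mathbf t,\mathbf n))\ge R\cdot\limsup_{j\to\infty}\frac{\log n_j}{t_j}.
\end{equation}

\begin{Theorem}\label{Sharp}
For every $c\in(0,\infty]$ there is a large scale paracompact, connected, locally finite graph $X$ with $\gamma(X)=\kappa(X)=c$ and
$$\theta_R(X)=e^{cR}\quad\mbox{for all integers }R\ge1.$$
In particular, $X$ does not have Property A and is not coarsely amenable.
\end{Theorem}

\begin{proof}
Let $X=X(\mathbf t,\mathbf n)$ with $t_j=j$. Take $n_j=\lceil e^{cj}\rceil$ if $c<\infty$, and $n_j=2^{j^2}$ if $c=\infty$. By Theorem \ref{ExactIsLSP}, $X$ is large scale paracompact. For integers $t\ge1$ we have $|B(0,t)|\le1+t\,|H(n_t,t)|$, so $\gamma(X)\le c$ by \eqref{Size}. Now \eqref{Lower} and Theorem \ref{GraphTheorem} give
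\[
e^{cR}\le\theta_R(X)\le e^{\kappa(X)R}\le e^{\gamma(X)R}\le e^{cR}.\qedhere
\]
\end{proof}

\begin{Theorem}\label{Threshold}
For a non-decreasing function $\psi:\{0,1,2,\ldots\}\to[3,\infty)$ the following are equivalent:\\
a. large scale paracompactness, Property A, and coarse amenability coincide for all rooted connected graphs in which every vertex $x$ has degree at most $\psi(|x|)$,\\
b. $\log\log\psi(t)=o(t)$.
\end{Theorem}

\begin{proof}
b)$\implies$a). Such a graph has $|B(o,t)|\le(\psi(t)+1)^t$, so $\gamma=0$. Apply Theorems \ref{GraphTheorem}, \ref{AisCA}, and \ref{ExactIsLSP}.

a)$\implies$b). Suppose b) fails. Then there are $c>0$ and positive integers $t_1<t_2<\ldots$, with $t_1$ as large as we wish, such that $\log\psi(t_j)\ge e^{2ct_j}$. Put $n_j=\lceil e^{ct_j}\rceil$. The graph $X(\mathbf t,\mathbf n)$ is large scale paracompact, and by \eqref{Lower} it does not have Property A.

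A vertex $x$ of the $j$th horoball has $|x|\ge t_j$ and degree at most $|H(n_j,j)|+1$. Since $j\le t_j$, \eqref{Size} gives
$$\log\deg x\le1+3t_jn_j\log(n_j+1)\le e^{2ct_j}\le\log\psi(|x|),$$
provided $t_1$ is large enough. All other vertices have degree at most $2$. So a) fails.
\end{proof}

\subsection{Further consequences}
Homogeneity cannot replace the growth condition.

\begin{Corollary}
The free group of countably infinite rank has a Cayley graph, with respect to an infinite generating set, that is exact and does not have Property A.
\end{Corollary}

\begin{proof}
Form a multigraph with vertices $u_0,u_1,u_2,\ldots$ that has, for each $n\ge1$, one edge from $u_0$ to $u_n$ for every vertex of $H(n,n)$. Let $T$ be its universal cover, and let $X$ be the set of lifts of $u_0$. The neighbors of each lift of $u_n$, $n\ge1$, correspond bijectively to the vertices of $H(n,n)$. Join them as in $H(n,n)$.

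This makes $X$ a tree of horoballs, so it is exact. The deck group is free of countably infinite rank, and it acts on $X$ by automorphisms, freely and transitively on vertices. So $X$ is a Cayley graph of that group.

The root $o$ is the base vertex of a copy of $H(n,n)$ for every $n$. By Lemma \ref{Large}, an $S$-cobounded $(1,\theta)$-system would satisfy $|A(o)|\ge(n+1)\theta^{-2S-2}$ for all $n\ge S$. This is impossible, so $\theta_1(X)=\infty$.
\end{proof}

Among spaces of bounded geometry, Property A is preserved by finite unions (see \cite{Wil}). In general it is not.

\begin{Corollary}
Every exact metric space with finite balls is the union of two subspaces with Property A. Consequently, a union of two subspaces with Property A need not have Property A.
\end{Corollary}

\begin{proof}
Fix a point $o$. For $i=0,1$ let $Y^i$ be the union of the annuli $\{x\mid k^2\le d(o,x)<(k+1)^2\}$ over all $k\ge0$ with $k\equiv i\pmod 2$. The widths of the omitted annuli tend to infinity, so all components of $(Y^i)_r$ are finite for every $r$. By Corollary \ref{Moderate}, both subspaces have Property A. For the second statement use Theorem \ref{Sharp}.
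\end{proof}

Even when Yu's sets exist, their size may have to be much larger than that of nearby balls.

\begin{Proposition}\label{Multiplicities}
There is a connected locally finite graph with Property A on which, for any $\theta$ and $S$, no $(1,\theta)$-system satisfies $|A(x)|\le2^{|B(x,S)|}$ for all $x$.
\end{Proposition}

\begin{proof}
Take $X(\mathbf t,\mathbf n)$ with $t_j=j^2$ and $n_j=j$. By \eqref{Size} it has $\gamma=0$, so it has Property A. Suppose such a system $A$ exists. Enlarging $S$, we may assume that $S$ is an integer and $A$ is $S$-cobounded. For large $j$ the $S$-ball about the ray vertex $t_j-S-1$ has $2S+1$ elements. By \eqref{Chain}, $|A(t_j)|\le\theta^{S+1}2^{2S+1}$. This contradicts the first inequality in \eqref{Squeeze}.
\end{proof}

\begin{Remark}\label{Repetitions}
This graph shows three things.\\
a. It is not large scale finitistic, for otherwise Lemma \ref{Rounding} would give a system of bounded cardinality. So $m$ cannot be required to be constant in Theorem \ref{Characterization}.\\
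b. Its Yu sets cannot be chosen inside $B(x,S)$ rather than $B(x,S)\times\mathbb N$. Zhang and Zhu \cite{ZZ}, extending \cite{NWZ}, proved that such a choice is always possible under bounded geometry. Their hypothesis therefore cannot be weakened to local finiteness.\\
c. Covers witnessing its coarse amenability must have repeated members. Indeed, suppose $\U$ is uniformly bounded and $|\hor(B(x,2),\U)|\le2|\hor(x,\U)|<\infty$ for all $x$. Then $A(x)=\hor(B(x,1),\U)$ is a $(1,2)$-system. Without repetitions it would satisfy the bound excluded by Proposition \ref{Multiplicities}.
\end{Remark}

\end{document}
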